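# Five bends are necessary and sufficient for right-angle-crossing drawings in quadratic area

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $n$-vertex graph has a right-angle-crossing (RAC) grid drawing with five bends per edge in area $O(n^2)$. With four bends per edge, $K_n$ and almost every other $n$-vertex graph need area at least $n^{2+c}$ for an absolute constant $c>0$. So five is exactly the number of bends needed for quadratic area; this number was previously known only to lie between four and eight. We also show that four bends suffice for area $O(n^{8/3})$. This answers a question of Didimo and Liotta, who asked whether four bends allow area $o(n^3)$.

## 1. Introduction

In a *grid drawing* of a simple graph, edges are simple polygonal arcs, and vertices and bends are pairwise distinct points of $\mathbb Z^2$. No vertex or bend lies in the relative interior of a segment. Two segments that meet therefore either share an endpoint or *cross* at one interior point. The drawing is *RAC* if crossing segments are perpendicular. Its *area* is the number of grid points in its axis-parallel bounding box. As is standard for dense graphs, crossings need not be grid points, and two edges may meet more than once.

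Let $A_b(n)$ be the least area of a RAC grid drawing of $K_n$ with at most $b$ bends per edge.

**Previous results.**

- For $b\le2$ and large $n$ there is no such drawing (Arikushi et al. [2]).
- Didimo, Eades and Liotta [5] proved $A_3(n)=O(n^4)$.
- Di Giacomo, Didimo, Liotta and Meijer [4] proved $A_4(n)=O(n^3)$. Area $\Omega(n^2)$ is needed for any number of bends [4].
- Rahmati and Emami [8] proved $A_6(n)=O(n^{11/4})$.
- Förster and Kaufmann [7] proved $A_3(n)=O(n^3)$ and $A_8(n)=O(n^2)$, and that $A_3(n)$ is not $O(n^2)$.

These results leave two questions open. What is the least $b$ with $A_b(n)=O(n^2)$? And is $A_4(n)=o(n^3)$? The second was posed by Didimo and Liotta [6]; see also [8]. We answer both.

**Theorem 1.** $A_5(n)\le(6n+3)^2$.

**Theorem 2.** $A_4(n)=O(n^{8/3})$.

Call an $n$-vertex graph *locally dense* if every set $U$ of at least $\sqrt n$ vertices spans at least $|U|^2/8$ edges. For $n\ge2$, the graph $K_n$ is locally dense. By the Chernoff and union bounds, so is the random graph $G(n,1/2)$ with probability tending to 1.

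**Theorem 3.** There is an absolute constant $c>0$ such that, for all large $n$, every RAC grid drawing of a locally dense $n$-vertex graph with at most four bends per edge has area at least $n^{2+c}$.

| Bends | Previously known | This paper |
|---|---|---|
| 3 | not $O(n^2)$; at most $O(n^3)$ | at least $n^{2+c}$ |
| 4 | between $\Omega(n^2)$ and $O(n^3)$ | between $n^{2+c}$ and $O(n^{8/3})$ |
| 5 | between $\Omega(n^2)$ and $O(n^3)$ | $\Theta(n^2)$ |
| 6, 7 | between $\Omega(n^2)$ and $O(n^{11/4})$ | $\Theta(n^2)$ |

Both constructions are given by explicit formulas, so they draw any graph in linear time.

**Related methods.** Our constructions resemble the approach of Chaplick, Lipp, Wolff and Zink [3] to 1-planar graphs. They put the crossing parts of edges on perpendicular lines and attach them to the vertices by uncrossed segments inside thin triangles. They measure the room available for bends by the determinant-one relation between Farey neighbours. For dense graphs, we take as crossing directions Farey neighbours $(L,1)$ and $(-1,L)$ of the coordinate directions. For the lower bound we show that, on a small grid, end segments are forced into thin strips, where grid points are scarce.

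Crossing slopes $1/L$ and $-L$ already appear in [7, 8], and the arrangement of vertices in levels appears in [8]. The first step of our lower bound, finding two large perpendicular families of segments, follows the three-bend argument of [7].

**Notation.** An edge directed from $u$ to $v$ with $b$ bends is written $u=p_0,p_1,\dots,p_b,p_{b+1}=v$. Its segments are $s_i=p_ip_{i+1}$. We call $s_0$ and $s_b$ *end segments* and the others *inner segments*.

## 2. Five bends: proof of Theorem 1

Put $M=2n+1$, $h=(M,1)$ and $h'=(-1,M)$. Place vertex $i\in\{1,\dots,n\}$ at $(2i,2i)$. For $i<j$, let $q=(2j,2i)$ and draw the edge from $i$ to $j$ with bends
$$q+h,\qquad q+2h,\qquad q+2h+2h',\qquad q+2h',\qquad q+h'.$$
The drawing lies in $[0,6n+2]\times[2,6n+4]$.

**There are no degeneracies.** Along each of $s_0,s_1,s_4,s_5$, one coordinate changes by exactly 1, so these segments have no interior grid point. The only interior grid points of $s_2$ and $s_3$ are their midpoints. Hence every grid point of the edge, other than its two ends, has the form $q+\alpha h+\beta h'$ with $\alpha,\beta\in\{0,1,2\}$ not both zero.

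All vertices and all points $q$ lie in the square $[2,2n]^2$. Two distinct offsets $\alpha h+\beta h'$, including the zero offset, differ by at least $M-2=2n-1$ in some coordinate. The corresponding translates of the square are therefore disjoint. Since $q$ determines the edge, all vertices and bends are distinct, and none lies inside a segment.

**All crossings are perpendicular.** Inner segments are parallel to $h$ or $h'$, and $h\perp h'$. So it suffices to show that no end segment is crossed. The segments of edge $ij$ satisfy:

| Segment | Constraints |
|---|---|
| $s_0$ | $2i\le y\le2i+1$ and $x\le 2M-1$ |
| $s_1$ | $2i+1\le y\le 2i+2$ and $x\ge M+2$ |
| $s_2$ | $x\ge2M$ |
| $s_3$ | $y\ge2M+2$ |
| $s_4$ | $2j-2\le x\le2j-1$ and $y\ge M+2$ |
| $s_5$ | $2j-1\le x\le 2j$ and $y\le2M-1$ |

A segment of type $s_0$ has $x<2M$ and $y\le M$, so it misses all segments of types $s_2,s_3,s_4$. Its interior lies in the open strip $2i<y<2i+1$. This strip meets no segment of type $s_1$, and every segment of type $s_0$ that meets it starts at vertex $i$. So $s_0$ crosses no segment of type $s_0,\dots,s_4$.

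The same argument with vertical strips shows that $s_5$ crosses no segment of type $s_1,\dots,s_5$. Finally, interiors of type $s_0$ lie in $x>y$, and interiors of type $s_5$ lie in $x<y$. ∎

## 3. Four bends: proof of Theorem 2

We may assume $n=k^3$. Put $L=2k^2$ and $N=L^2+1$. The map
$$\Phi(x,y)=(Lx+y,\;Ly-x)$$
is a similarity with ratio $\sqrt N$. The lattice $\Gamma=\Phi(\mathbb Z^2)$ contains $\Phi(L,1)=(N,0)$ and $\Phi(-1,L)=(0,N)$.

We draw $K_n$ on $\Gamma$, with axis-parallel inner segments, inside a $2k^2N\times3k^2N$ rectangle. Applying $\Phi^{-1}$ then gives a grid drawing of diameter $O(k^2\sqrt N)=O(k^4)$, and hence of area $O(n^{8/3})$.

**Vertices.** Name the vertices by triples $u=(u_1,u_2,u_3)\in\{0,\dots,k-1\}^3$. Call $u_1$ the *level* of $u$, and $a_u=ku_2+u_3$ its *column*. Put $\beta_u=-3ku_1$ and place $u$ at
$$P_u=\Phi(ku_1,0)+N\,(2a_u,\ \beta_u+2k).$$
This point lies in the *box*
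$$R_u=\big[\,2a_uN+Lku_1,\ (2a_u+2)N\,\big)\times\big(\,\beta_uN,\ (\beta_u+2k)N\,\big].$$
The boxes are pairwise disjoint, and boxes of larger level lie lower. The *lane* of level $u_1$ is the strip $(\beta_u-k)N<y<\beta_uN$, directly below the boxes of that level. Lanes meet no boxes.

**Edges.** Direct each edge $(u,v)$ so that $u_1\ge v_1$, breaking ties arbitrarily. Define
$$m=kv_1+u_2,\qquad r=1+ku_1+u_3+a_v,\qquad z=\Phi(m,r)=(Lm+r,\ Lr-m).$$
Then $0\le m<k^2$ and $1\le r\le L-1$. So $z\in(0,N)^2$, and either coordinate of $z$ determines $(m,r)$. The bends are
$$\begin{aligned}
p_1&=z+N\,(2a_u+1,\ \beta_u+k+v_1), & p_2&=z+N\,(2a_u+1,\ \beta_u-1-u_3),\\
p_3&=z+N\,(2a_v,\ \beta_u-1-u_3), & p_4&=z+N\,(2a_v,\ \beta_v+u_2).
\end{aligned}$$
Thus $s_0\subset R_u$ and $s_4\subset R_v$. The segment $s_2$ is horizontal and lies in the lane of level $u_1$. The segments $s_1$ and $s_3$ descend vertically from $p_1$ and $p_4$ to that lane.

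**(a) The horizontal inner segments are pairwise disjoint.** The $y$-coordinate of $s_2$ determines $\beta_u-1-u_3$, and hence $u_1$ and $u_3$. It also determines $(m,r)$, and hence $v_1$, $u_2$ and $a_v$. So it determines the edge.

**(b) The vertical inner segments are pairwise disjoint.** The parity of $\lfloor x/N\rfloor$ separates type $s_1$ from type $s_3$.

The $x$-coordinate of $s_3$ determines $a_v$ and $(m,r)$, and hence the edge.

Segments of type $s_1$ starting at different levels have disjoint $y$-ranges. Given the level $u_1$, the $x$-coordinate of $s_1$ determines $a_u$ and $(m,r)$, and hence the edge.

**(c) The segment $s_1$ meets no box except $R_u$, and $s_3$ meets none except $R_v$.** The segment $s_1$ stays in the column of $u$ and ends in the lane directly below $R_u$. The segment $s_3$ stays in the column of $v$ and has
$$x=2a_vN+Lm+r<2a_vN+Lk(v_1+1).$$
So it passes to the left of all lower boxes in that column.

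**(d) End segments meet other segments only at their prescribed common endpoints.** Fix a vertex $w$ and consider the bends adjacent to it. We claim that they form a chain that increases strictly in both coordinates.

- For edges $(u,w)$, both coordinates of $p_4$ increase with the lexicographic order of $(u_2,r)$. This pair determines $u$.
- For edges $(w,v)$, both coordinates of $p_1$ increase with the lexicographic order of $(v_1,r)$. This pair determines $v$.
- Every point of the first kind is to the left of and below every point of the second kind.

The whole chain lies strictly to the right of $P_w$. It also lies strictly below $P_w$, because $Lr-m\le N-L-1<N-kw_1$.

For a chain point $q$, the end segment $P_wq$ therefore lies in the quadrant $x\le x(q)$, $y\ge y(q)$. This quadrant misses every other chain point and the vertical segment descending from it. By (c), no other inner segment enters $R_w$. This proves (d).

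Every bend is an endpoint of a vertical segment, so the bends are distinct by (b). The bends $p_2,p_3$ lie on no other edge, by (a), (b) and the fact that end segments lie in boxes. The bends $p_1,p_4$ and the vertices are covered by (d). Hence the drawing is valid, and each crossing is between a horizontal and a vertical segment. ∎

## 4. The lower bound: proof of Theorem 3

We first show that, in near-quadratic area, every dense set of four-bend edges contains many edges that closely follow an L-shape. We then build barriers from their end segments and find an L-shaped edge that can neither cross nor avoid one of these barriers.

### 4.1 Setup

Suppose Theorem 3 is false. Then there is an infinite sequence of values of $n$, each with a locally dense graph and a RAC grid drawing of it with at most four bends per edge and area $A\le n^{2+o(1)}$. All objects below depend on $n$.

Write $f\lesssim g$ if, for every $\varepsilon>0$, we have $f\le n^\varepsilon g$ for all large $n$ in the sequence. Such bounds on the members of a set are always uniform. We pass to subsequences freely, so a choice among boundedly many cases may be taken independent of $n$. The proof has a bounded number of steps.

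A vertex set is *large* if its size is $\gtrsim n$. An edge set is *dense* if its size is $\gtrsim n^2$. By local density, every large set spans a dense set.

A *frame* is an orthonormal coordinate system, not necessarily aligned with the grid. The *width* and *height* of a segment are its $x$-extent and $y$-extent in the current frame. We use three facts.

**(F1)** An $a\times b$ rectangle in any orientation contains at most $(a+2)(b+2)$ grid points. Indeed, the unit squares centred at these points fit in the rectangle enlarged by 1 on every side.

**(F2)** Each segment crosses at most $2n$ end segments, because at most two end segments at any vertex are perpendicular to it. Hence at most $5n^3$ pairs (end segment, segment) cross.

**(F3)** The crossing lemma [1]: every drawing of a simple graph with $n$ vertices and $m\ge4n$ edges has $\Omega(m^3/n^2)$ crossings.

### 4.2 Two long translations

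**Lemma 4.** Every dense set of directed edges has a dense subset with the following property. All its edges have the same number $b$ of bends. There are indices $1\le i<j\le b-1$ and perpendicular vectors $h,h'$ of length $\gtrsim n$ such that, on every edge, $s_i$ has vector $h$ and $s_j$ has vector $h'$.

*Proof.* First restrict to one value of $b$. Call an inner index $i$ *rigid* if all segments $s_i$ have the same vector $\mu t$, where $t$ is a primitive integer vector and $1\le\mu\lesssim1$. Rigidity is inherited by subsets.

Suppose the segments $s_i(e)$ are parallel for all $e$ in a dense set $F$. They are then pairwise disjoint. Write their vectors as $\pm\mu_et$, with $t$ primitive and $\mu_e\ge1$. Counting the grid points on them gives $\sum_e\mu_e\le A$. So at least half have $\mu_e\le2A/|F|\lesssim1$. By pigeonholing on $\mu_e$ and the sign, $i$ is rigid on a dense subset of $F$.

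By (F2) and (F3), any dense set has inner indices $i,j$ such that $s_i(e)$ crosses $s_j(f)$ for $\gtrsim n^4$ pairs $(e,f)$ of its edges. In particular, some $s_j(f)$ crosses $\gtrsim n^2$ segments $s_i(e)$, and these are parallel. If $i$ is not yet rigid, we can therefore make it rigid and start again with the smaller set. The same applies to $j$. There are at most three inner indices, so after at most three restarts both $i$ and $j$ are rigid.

The two vectors $\mu t$ and $\mu't'$ are perpendicular, so $i\ne j$. Perpendicular primitive integer vectors have equal length, so $|t|=|t'|$. The initial points of the segments $s_i(e)$ that cross a fixed $s_j(f)$ are distinct grid points in a $\mu|t|\times\mu'|t|$ rectangle. By (F1), $n^2\lesssim|t|^2$. ∎

Apply Lemma 4 to the whole edge set. The drawing contains two perpendicular segments of length $\gtrsim n$, so both sides of its bounding box are $\gtrsim n$. Since $A\lesssim n^2$, the diagonal $D$ of the box satisfies
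$$D\lesssim n.$$
In every frame, the drawing lies in an axis-parallel $D\times D$ square.

### 4.3 Confinement

**Lemma 5.** Fix a frame and a set $P$ of $\gtrsim n^2$ bends. Let $\ell>0$ and $w,\chi\ge0$. Suppose each $p\in P$ has

- a *rail*: a path in the drawing that starts at $p$, stays in $|y-y(p)|\le w$, and contains a point with $|x-x(p)|\ge\ell$;
- a *probe*: a segment of the drawing with endpoint $p$.

Suppose each rail meets the probes of at most $\chi$ other points of $P$. Then at least half of the probes have height
$$\lesssim\frac n\ell\Big(1+w+\frac\chi\ell\Big).$$

*Proof.* Let $g$ be a median of the probe heights; we may assume $g>0$. Keep the points whose probe has height at least $g$. After pigeonholing and reflecting the axes, we have $m\ge|P|/8$ points $p$ whose probe goes upward and whose rail reaches $x\ge x(p)+\ell$.

Put $k=\lceil128D^2/m\rceil\lesssim1$. If $\ell<2(k+1)$, then $g\le D\lesssim n/\ell$ and we are done. Otherwise put
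$$\alpha=\frac{\ell}{k+1}\ge2,\qquad\gamma=2+w+\frac\chi\alpha .$$
It suffices to show $g<(k+1)\gamma D/\alpha$. Suppose not. Since $g,\ell\le D$, both $k\alpha$ and $k\gamma$ are at most $D$, and $(k+1)\gamma\le g$. Each probe has width at most $D$. So its initial part of height $(k+1)\gamma$ has width at most $\alpha$.

Tile the $D\times D$ square by half-open $\alpha\times\gamma$ cells, grouped into blocks of $k\times k$ cells. At most $4D^2/(k^2\alpha\gamma)$ blocks are needed. Split each block into its $2k-1$ diagonals of cells running from upper left to lower right. The total number of diagonals is at most
$$\frac{8D^2}{k\alpha\gamma}\le\frac m{16\alpha\gamma}.$$
By Cauchy–Schwarz, at least $16m\alpha\gamma$ ordered pairs of our points share a diagonal.

By (F1), a cell contains at most $4\alpha\gamma$ grid points. So at most $12m\alpha\gamma$ of these ordered pairs lie in equal or consecutive cells of their diagonal. At least $2m\alpha\gamma$ unordered pairs remain. Each can be named $p,q$ so that
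$$\alpha<x(q)-x(p)<k\alpha,\qquad\gamma<y(p)-y(q)<k\gamma .$$

For such a pair, the initial part of the probe of $q$ cuts completely across the strip $|y-y(p)|\le w$. It does so within $x(p)<x<x(p)+\ell$. Hence it meets the rail of $p$. This gives at least $2m\alpha\gamma>m\chi$ meetings, a contradiction. ∎

We also use Lemma 5 with the two axes exchanged.

### 4.4 Many edges are L-shaped

**Lemma 6.** For every dense edge set there are a dense subset $F$, an orientation of its edges, a frame, and $w\lesssim1$ with the following property. Each $(u,v)\in F$ has a bend $\kappa$, its *corner*, such that

- the part of the edge from $u$ to $\kappa$ lies in $|y-y(u)|\le w$;
- the part from $\kappa$ to $v$ lies in $|x-x(v)|\le w$.

*Proof.* Apply Lemma 4. After reversing all edges if necessary, $(b,i,j)$ is one of
$$(3,1,2),\qquad(4,1,3),\qquad(4,2,3).$$
In each case $j=b-1$. Choose the frame so that $s_i$ is horizontal, with vector $h$, and $s_j$ is vertical. If $b=4$, let $Z$ be the remaining inner segment. By halving the set, assume that $Z$ is vertical on all edges or on none. Each step below passes to a dense subset.

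*Step 1: the last segment.* Apply Lemma 5 with the axes exchanged, with rails $s_{b-1}$ and probes $s_b$. The rails have length $\gtrsim n$, and $\chi=2n$ is admissible by (F2). So we may assume that every $s_b$ has width at most some $w_0\lesssim1$.

*Step 2: $Z$ is not vertical.* Apply Lemma 5 with rails $s_i$ and probes $Z$, based at their common bend. A non-vertical segment cannot cross a horizontal one, so $\chi=0$. We may assume that $Z$ has height $\lesssim1$.

*Step 3: $Z=s_1$ is vertical.* We show that we may again assume $Z$ has height $\lesssim1$. Here $s_1$ and $s_3$ are vertical and $s_2$ has vector $h$, so
$$|x(p_1)+x(h)-x(v)|\le w_0.\tag{1}$$
Let $m$ be the current number of edges, and put
$$d=\frac m{2n},\qquad r=\frac{md}{16n(D+2)}\gtrsim n .$$
Call $v$ *popular* if at least $d$ current edges enter it. At least $m/2$ edges enter popular vertices.

Fix $u$. If the segment $s_0$ of an edge $(u,v)$ has width at most $r$, then (1) confines $x(v)$ to a fixed interval of length $2(r+w_0)$. The last bends of all current edges entering such vertices $v$ lie in a vertical strip of width $2r+4w_0$. By (F1), for large $n$ the number of popular such $v$ is at most
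$$\frac{(2r+4w_0+2)(D+2)}d\le\frac{4r(D+2)}d=\frac m{4n}.$$
Summing over $u$, we see that at least $m/4$ edges have a segment $s_0$ of width greater than $r$. Keep these, except for the at most $2n$ whose $s_0$ is horizontal.

Let $\ell$ be a median of the lengths of $Z$ on the remaining edges. Apply Lemma 5 with the axes exchanged to the edges with $|Z|\ge\ell$, using rails $Z$, probes $s_0$ and $\chi=0$. It gives $r\lesssim n/\ell$, so $\ell\lesssim1$. Keep the edges with $|Z|\le\ell$.

*Step 4: the first segment.* Take the probes $s_0$, based at $p_1$. If $i=1$, take the rails $s_1$. If $i=2$, take the rails $s_1\cup s_2$, whose vertical extent is $\lesssim1$ by Steps 2 and 3. Lemma 5 applies with $\ell=|h|/2$ and $\chi=4n$. So we may assume that $s_0$ has height $\lesssim1$.

If $Z=s_2$ is vertical, take $\kappa=p_2$. In all other cases take $\kappa=p_{b-1}$. Every segment before $\kappa$ has height $\lesssim1$, and every segment after it has width $\lesssim1$. ∎

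### 4.5 Barriers

**Lemma 7.** Let $U$ be a large vertex set and $d$ a unit vector. There are a large set $U'\subseteq U$, a number $\lambda\gtrsim n$, and a unit vector $d'$ at angle at least $45^\circ$ from $d$, with the following property. Each $u\in U'$ has $\gtrsim n$ end segments that lead to bends, have length at least $\lambda$, and leave $u$ within $1^\circ$ of $d'$.

*Proof.* Apply Lemma 6 to the edges spanned by $U$. One axis of the frame makes an angle of at least $45^\circ$ with the line spanned by $d$. The conclusion of Lemma 6 is preserved if we exchange the axes and reverse the edges. So we may assume that this is the $x$-axis.

Put $\delta=|F|/(2n)\gtrsim n$. At least $\delta$ vertices have out-degree at least $\delta$ in $F$. For such a vertex $u$, the first bends of its outgoing edges are distinct grid points in $|y-y(u)|\le w$.

Define $\lambda\gtrsim n$ by $(2\lambda+2)(2w+2)=\delta/2$. By (F1), at least $\delta/2$ of these bends have $|x-x(u)|>\lambda$. At least $\delta/4$ of those lie on the same side of $u$. For at least half of the vertices this side is the same; let $d'$ be the corresponding axis direction. The segments deviate from $d'$ by at most $\arctan(w/\lambda)=o(1)$. ∎

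**Lemma 8.** There are a large vertex set $U$, a number $\lambda\gtrsim n$, a point $o$, and unit vectors $d_1,d_2$ at angle at least $45^\circ$, with the following property. Each $u\in U$ has two end segments leading to bends, called its *teeth*, such that:

1. $U$ lies within distance $\lambda/100$ of $o$.
2. The teeth of $u$ have length at least $\lambda$ and leave $u$ within $1^\circ$ of $d_1$ and $d_2$, respectively.
3. Teeth of different vertices are disjoint.
4. Each tooth is crossed by $\lesssim n$ segments.

*Proof.* Apply Lemma 7 to the whole vertex set, with any $d$, to obtain $d_1$. Apply it again to the resulting set, with $d=d_1$, to obtain $d_2$. Let $\lambda$ be the smaller of the two lengths. Each vertex in a large set now has at least $\tau\gtrsim n$ candidates for each of its two teeth.

Since $D\lesssim\lambda$, the drawing can be covered by $\lesssim1$ discs of radius $\lambda/100$. Restricting to the disc with the most vertices of this set gives property 1.

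Choose the teeth independently and uniformly from their candidates. By (F2):

- the expected number of crossing pairs of chosen teeth is at most $5n^3/\tau^2\lesssim n$;
- the expected number of crossing pairs (chosen tooth, segment) is at most $5n^3/\tau\lesssim n^2$.

By Markov's inequality, some choice exceeds neither bound by more than a factor of 3. Fix it. Keep the half of the vertices whose teeth are crossed least often. This gives property 4.

Join two remaining vertices if their teeth cross. This auxiliary graph has $\gtrsim n$ vertices and $\lesssim n$ edges. By Turán's theorem it has a large independent set $U$. Teeth of different vertices share no endpoint, so $U$ satisfies property 3. ∎

### 4.6 The contradiction

Take $U$ and its teeth from Lemma 8. Let $\Delta$ be the closed disc of radius $\lambda/2$ about $o$. For $u\in U$, let the *barrier* $B_u$ be the part of the two teeth of $u$ that lies in $\Delta$.

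Each tooth leaves $\Delta$. Seen from $o$, its exit point is within $1^\circ+\arcsin(1/50)<3^\circ$ of $d_1$ or $d_2$, respectively. So there are two disjoint arcs $I_1,I_2$ of $\partial\Delta$ such that every barrier runs from $I_1$ to $I_2$.

The barriers are pairwise disjoint. Order $U$ by their endpoints along $I_1$. If $t$ lies strictly between $u$ and $v$ in this order, then $B_t$ separates $u$ from $v$ in $\Delta$.

Apply Lemma 6 to the edges spanned by $U$, obtaining $F$, a frame and $w$. Put $\delta=|F|/(2n)$. At most $n\delta=|F|/2$ edges join vertices whose positions in the order differ by at most $\delta$. By averaging, some $t\in U$ lies strictly between the ends of at least
$$\frac{|F|(\delta-1)}{2n}\gtrsim n^2$$
edges of $F$. From these edges $(u,v)$, discard two kinds.

- Discard those that cross a tooth of $t$. There are $\lesssim n$ of them, by property 4.
- Discard those with $|y(u)-y(t)|\le3w$ or $|x(v)-x(t)|\le3w$. Their corners are distinct grid points in the strips $|y-y(t)|\le4w$ and $|x-x(t)|\le4w$. By (F1), there are $\lesssim n$ of them.

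For large $n$, some edge $e=(u,v)$ remains. It is not incident to $t$ and crosses neither tooth of $t$, so it is disjoint from both teeth.

The corner $\kappa$ of $e$ satisfies $|\kappa-o|\le\sqrt2\,(\lambda/100+w)<\lambda/50$ for large $n$. So the straight segments $u\kappa$ and $\kappa v$ lie within $\lambda/50$ of $o$. Since $B_t$ separates $u$ from $v$, one of these segments meets a tooth $\sigma$ of $t$, at a point $z$. Assume that it is $u\kappa$; the other case is symmetric, with the axes exchanged.

Let $S$ be the strip $|y-y(u)|\le w$. It contains $u$, $\kappa$ and $z$. Since $|z-t|<\lambda/25$ and $\sigma$ has length at least $\lambda$, the point $2z-t$ lies on $\sigma$. Since $|y(t)-y(u)|>3w$, the points $t$ and $2z-t$ lie outside $S$, on opposite sides of it. Thus $\sigma$ contains the entire intersection of its supporting line with $S$.

The segment $u\kappa$ meets this line, so every path from $u$ to $\kappa$ meets it. The part of $e$ from $u$ to $\kappa$ is such a path, and it lies in $S$. It therefore meets $\sigma$. This contradicts the choice of $e$ and proves Theorem 3. ∎

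## 5. Conclusion

By Theorems 1 and 3, $A_b(n)=O(n^2)$ holds if and only if $b\ge5$. By Theorem 2, four bends nevertheless allow subcubic area. We have not computed a value of $c$. The exact orders of growth of $A_3(n)$ and $A_4(n)$ remain open, as does the question whether $A_3(n)=o(n^3)$.
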